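# Distributional versus classical category and topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Klein bottle has distributional topological complexity 3, although its topological complexity is 4. More generally, the two gaps in the Jauhari–Knudsen inequalities $\mathrm{TC}_{\mathcal P_r}\le \mathrm{dTC}_r\le \mathrm{TC}_r$ can be prescribed arbitrarily among torsion-free groups. This answers their question and disproves their conjecture. For finite complexes with torsion-free fundamental group, we prove that $\mathrm{dcat}=\mathrm{cat}$ whenever $\dim\le\lceil \frac32\mathrm{cat}\rceil$, and that this range is sharp. We also show that the distributional and classical invariants of any finite complex agree after multiplication by a large torus. Finally, we prove the Knudsen–Weinberger conjecture that the analog and distributional invariants coincide on metrizable spaces.

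## 1. Introduction

For a metric space $Z$, let $\mathcal B_c(Z)$ be the space of probability measures supported on at most $c$ points, with the Lévy–Prokhorov metric. A *$c$-valued section* of $p\colon E\to B$ is a continuous map $\mu\colon B\to\mathcal B_c(E)$ with $\operatorname{supp}\mu_b\subset p^{-1}(b)$ for all $b$. The least $n$ for which an $(n+1)$-valued section exists is $\mathrm{dsecat}(p)$.

The based path fibration $PX\to X$ gives the distributional category $\mathrm{dcat}\,X$. The evaluation fibration $X^{[0,1]}\to X^r$ gives the distributional topological complexity $\mathrm{dTC}_r\,X$ [DJ, J1]. Knudsen and Weinberger [KW1] independently defined *analog* invariants in the same way, using a finer topology on measures. These invariants are lower bounds for the normalized classical invariants $\mathrm{cat}$ and $\mathrm{TC}_r$. The basic problem, posed for category in [J2, Question 1.1], is to decide when equality holds.

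### Previous results

Torsion in the fundamental group can cause strict inequality. This happens for real projective spaces and finite groups [DJ, KW1], and for lens spaces and related manifolds [Dr2, JO]. To my knowledge, no example with torsion-free fundamental group was known.

In the torsion-free case, $\mathrm{dcat}=\mathrm{cat}$ holds for aspherical spaces [KW1] and for essential manifolds with the "cap property" [J2]; see also [JO]. Dranishnikov [Dr2] proved $\mathrm{dTC}_2=\mathrm{TC}_2$ for torsion-free hyperbolic and nilpotent groups. Jauhari and Knudsen [JK] extended this to all $r$ and to further classes, including bi-orderable groups. They introduced a group invariant, recalled in §4, satisfying
$$\mathrm{TC}_{\mathcal P_r}(G^r)\le \mathrm{dTC}_r(G)\le \mathrm{TC}_r(G).$$
They conjectured that the first inequality is an equality for torsion-free $G$, and asked whether either can be strict for such $G$. They singled out the Klein bottle as a case that their method does not cover.

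The analog and distributional invariants were conjectured to agree on all metrizable spaces [KW1, Conjecture 1.2]. Special cases, including finite groups and compact spaces, are in [KW2] (see [JO, §2.2]). The general case is recorded as open in [JK].

### New results

**Theorem A.**

1. *The Klein bottle $K$ satisfies $\mathrm{dTC}_r(K)=2r-1<2r=\mathrm{TC}_r(K)$ for every $r\ge2$.*
2. *For all integers $a,b\ge0$ there is a group $G$ with a finite classifying space, hence torsion-free, such that for every $r\ge 2$,*
$$\mathrm{dTC}_r(G)-\mathrm{TC}_{\mathcal P_r}(G^r)=a,\qquad \mathrm{TC}_r(G)-\mathrm{dTC}_r(G)=b.$$

The value $\mathrm{TC}_r(K)=2r$ is due to [CV] for $r=2$ and to [GGGL] for $r\ge3$.

**Theorem B.**

1. *Let $X$ be a finite connected complex with torsion-free fundamental group. If $\dim X\le\lceil\frac32\mathrm{cat}\,X\rceil$, then $\mathrm{dcat}\,X=\mathrm{cat}\,X$.*
2. *For every $c\ge2$ there is a finite complex of dimension $\lceil 3c/2\rceil+1$, with free abelian fundamental group, for which $\mathrm{dcat}<\mathrm{cat}=c$.*
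3. *For all $k,n\ge 1$ there is a $k$-connected finite complex with $\mathrm{dcat}=1$ and $\mathrm{cat}\ge n$. There is also a $k$-connected closed manifold with $\mathrm{dcat}\le3$ and $\mathrm{cat}\ge n$.*

The extreme case $\mathrm{cat}\,X=\dim X$ of (1) gives [J2, Theorem 1] without the cap property.

**Theorem C.** *Let $X$ be a finite connected complex of dimension $d$, with any fundamental group. Then*
$$\mathrm{dcat}(X\times T^N)=\mathrm{cat}(X\times T^N)\quad\text{for }N>d,$$
$$\mathrm{dTC}_r(X\times T^N)=\mathrm{TC}_r(X\times T^N)\quad\text{for }N>2d,\ r\ge2.$$

**Theorem D.** *Analog and distributional sectional category agree for every map with metrizable total space. In particular, the analog and distributional versions of $\mathrm{cat}$ and $\mathrm{TC}_r$ agree on all metrizable spaces.*

Thus Theorems A–C hold for either definition.

One observation underlies the lower bounds in Theorems A–C. If at most $c$ atoms occupy more than $c/2$ sheets of a covering, then some atom is alone on its sheet. Under a condition on the monodromy, such an atom can be selected continuously wherever the number of atoms is constant.

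## 2. Proof of Theorem D

The analog invariants use the space $\mathcal Q_c(Z)$. This is the set $\mathcal B_c(Z)$, topologized as a subspace of the quotient of $\bigsqcup_n Z^n\times\Delta^{n-1}$ under $(z,t)\mapsto\sum t_i\delta_{z_i}$. The identity $\mathcal Q_c(Z)\to\mathcal B_c(Z)$ is continuous, and path spaces of metrizable spaces are metrizable. Theorem D therefore follows from the next proposition.

**Proposition 2.1.** *For every metric space $Z$ there is a continuous map $R\colon\mathcal B_c(Z)\to\mathcal Q_c(Z)$ with $\operatorname{supp}R(\mu)\subset\operatorname{supp}\mu$.*

*Proof.* We may assume that the metric satisfies $d\le1$. Convergence in $\mathcal B_c(Z)$ is weak convergence, and it implies uniform convergence of the integrals of 1-Lipschitz functions $Z\to[0,1]$. Hence the functions
$$\varepsilon_j(\mu)=\Big(\inf_{1\le|F|\le j}\int d(z,F)\,d\mu(z)\Big)^{1/2}\in[0,1],\qquad 1\le j\le c,$$
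are continuous. We have $\varepsilon_j(\mu)=0$ exactly when $\mu$ has at most $j$ atoms.

Choose a continuous $\theta\colon[0,\infty)\to[0,1]$ that is $0$ on $[0,1/(2c)]$ and $1$ on $[1/c,\infty)$. Writing $\varepsilon=\varepsilon_j(\mu)$, put $w_j(y,\mu)=1$ if $\varepsilon=0$, and otherwise
$$w_j(y,\mu)=\theta\Big(\frac1\varepsilon\int\max\{0,\,1-d(y,z)/\varepsilon\}\,d\mu(z)\Big).$$
An atom of mass at least $\varepsilon_j(\mu)/c$ has $w_j=1$. In particular, a heaviest atom has $w_j=1$ for all $j$. So the measure $\big(\prod_jw_j(\cdot,\mu)\big)\mu$ has mass at least $1/c$. Let $R(\mu)$ be its normalization.

Let $\mu_n\to\mu$, where $\mu$ has exactly $s$ atoms. For $j<s$, the functions $w_j(\cdot,\mu_n)$ converge uniformly to the continuous function $w_j(\cdot,\mu)$. For $j\ge s$, the atoms of $\mu_n$ with $w_j\neq1$ have total mass at most $\varepsilon_j(\mu_n)\to0$. Therefore $R(\mu_n)\to R(\mu)$ in $\mathcal B_c(Z)$.

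Put $\epsilon_n=\varepsilon_s(\mu_n)$, and choose sets $F_n$ with $|F_n|\le s$ and $\int d(z,F_n)\,d\mu_n\le2\epsilon_n^2$. Then $\int d(z,F_n)\,d\mu\to0$. Since $\mu$ has $s$ atoms, $F_n\to\operatorname{supp}\mu$ in the Hausdorff metric.

Let $y$ be an atom of $R(\mu_n)$. If $\epsilon_n=0$, then $y\in F_n$. Otherwise, since $w_s(y,\mu_n)>0$, the $\epsilon_n$-ball about $y$ has $\mu_n$-mass at least $\epsilon_n/(2c)$. Thus
$$\big(d(y,F_n)-\epsilon_n\big)\frac{\epsilon_n}{2c}\le2\epsilon_n^2 .$$
In both cases $d(y,F_n)\le(4c+1)\epsilon_n$. It follows that
$$C=\operatorname{supp}\mu\cup\bigcup_n\operatorname{supp}R(\mu_n)$$
is compact.

The surjection $C^c\times\Delta^{c-1}\to\mathcal B_c(C)$ has compact source and Hausdorff target, so it is a quotient map. Hence $\mathcal B_c(C)\to\mathcal Q_c(Z)$ is continuous, and $R(\mu_n)\to R(\mu)$ in $\mathcal Q_c(Z)$. As the domain of $R$ is metric, $R$ is continuous. ∎

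## 3. Selecting an atom

In this section $B$ is a finite connected polyhedron, and $p\colon E\to B$ is a surjective Hurewicz fibration with $E$ a metric ANR. Path fibrations, coverings and their products are examples. A *zero-divisor for $p$* is a cohomology class of $B$, with local coefficients, that is killed by $p^*$.

We use the following standard facts [Sch]:

- $\mathrm{secat}\,p<c$ if and only if the $c$-fold fibrewise join of $p$ has a section.
- $\mathrm{secat}\,p\le\dim B$.
- Sectional category is subadditive under products of fibrations over metrizable bases.
- A nonzero product of $c$ zero-divisors forces $\mathrm{secat}\,p\ge c$.

We also use that $\mathrm{dsecat}$ is a homotopy invariant and does not increase under pullback [J1, JO].

**Lemma 3.1.** *If $p$ has a section over a locally closed set $A$, then it has one over a neighbourhood of $A$.*

*Proof.* Since $E$ is an ANR, the section extends to a map $\sigma\colon U\to E$ on a neighbourhood of $A$. The map $p\sigma$ agrees with the inclusion on $A$. Since $B$ is an ANR, the two maps are homotopic on a smaller neighbourhood. Lift this homotopy. ∎

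Call a covering $q\colon C\to B$ *$c$-pure* if every element of $\pi_1B$ that preserves a set of at most $c$ points in the fibre fixes that set pointwise. Call it *pure* if it is $c$-pure for all $c$.

If $q$ is $c$-pure, we can choose a point $\mathrm{ch}(F)\in F$ in every nonempty set $F$ of at most $c$ points of a fibre, compatibly with parallel transport. To do so, make the choice for one set in each monodromy orbit and transport it.

**Lemma 3.2.** *Suppose $p=q\circ f$, where $q\colon C\to B$ is a $c$-pure covering. For a $c$-valued section $\mu$ of $p$, put*
$$s(b)=|\operatorname{supp}\mu_b|,\qquad \bar s(b)=|f(\operatorname{supp}\mu_b)|.$$
*These functions are lower semicontinuous. For each $t$:*

1. *$q$ has a section over a neighbourhood of $\{\bar s=t\}$;*
2. *$p$ has a section over a neighbourhood of $\{s=t,\ \bar s>c/2\}$.*

*Proof.* Take small disjoint balls about the atoms of $\mu_b$. For $b'$ near $b$, each ball contains an atom of $\mu_{b'}$. So $s$ is lower semicontinuous, and on $\{s=t\}$ the atoms can locally be listed as continuous functions $e_1,\dots,e_t$. The same applies to $f_*\mu$ and $\bar s$. In particular, the sets in (1) and (2) are locally closed.

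On $\{\bar s=t\}$, the map $b\mapsto\mathrm{ch}(f(\operatorname{supp}\mu_b))$ is a continuous section of $q$.

On $\{s=t,\ \bar s>c/2\}$, let $F_b\subset q^{-1}(b)$ be the set of points lying under exactly one atom of $\mu_b$. It is nonempty because $\bar s>c/2$. In a local trivialization of $q$, the points $f(e_i(b))$ are locally constant, and hence so is $F_b$. The unique atom over $\mathrm{ch}(F_b)$ therefore defines a continuous section of $p$.

Apply Lemma 3.1 in both cases. ∎

**Corollary 3.3.** *Suppose $p$ factors through a $c$-pure covering $q$. Let $u_1,\dots,u_c$ be zero-divisors for $p$ with nonzero product. If at least $\lfloor c/2\rfloor$ of them are zero-divisors for $q$, then $\mathrm{dsecat}\,p\ge c$.*

*Proof.* Put $h=\lfloor c/2\rfloor$, and order the classes so that $q^*u_t=0$ for $t\le h$. Suppose there is a $c$-valued section. Then $B$ is covered by the sets $\{\bar s=t\}$ for $1\le t\le h$ and the sets $\{s=t,\ \bar s>h\}$ for $h<t\le c$. By Lemma 3.2, $u_t$ vanishes on a neighbourhood of the $t$-th set. So $u_1\cdots u_c=0$, a contradiction. ∎

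## 4. Proof of Theorem A

### 4.1. The spaces

Let $\Theta=S^1\vee S^1$. Let $\iota$ be the involution of $\Theta$ that reflects both circles and fixes the wedge point.

Fix $k\ge0$ and homomorphisms $\chi_1,\dots,\chi_L\colon\mathbb Z^k\to\mathbb Z/2$. Let $z\in\mathbb Z^k$ act on $F=(\mathbb R/\mathbb Z)^k\times\Theta^L$ by $(-1)^{z_i}$ on the $i$-th circle and by $\iota^{\chi_\lambda(z)}$ on the $\lambda$-th copy of $\Theta$. Let it act on $\mathbb R^k$ by translation, and put
$$M=M(k;\chi_1,\dots,\chi_L)=(F\times\mathbb R^k)/\mathbb Z^k .$$
This is a finite aspherical polyhedron of dimension $D=2k+L$. For $k=1$ and $L=0$ it is the Klein bottle $K$. In general it is a bundle over $K^k$ with fibre $\Theta^L$.

Its fundamental group is $G=\pi_1F\rtimes\mathbb Z^k$, and $2\mathbb Z^k$ is central in $G$. Let $\zeta\colon G\to\mathbb Z^k$ be the projection. The normal subgroup
$$G'=\zeta^{-1}(2\mathbb Z^k)=\pi_1F\times2\mathbb Z^k$$
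is a direct product of free groups, so roots in $G'$ are unique. Let $M'\to M$ be the corresponding finite covering.

Fix $r\ge2$. Since $M$ is aspherical, its evaluation fibration is fibre homotopy equivalent to the covering
$$p_M\colon\widetilde M^r\times_{G^r}S\to M^r,\qquad S=G^r/\mathrm{diag}(G).$$
An element $(g_i)\in G^r$ fixes the coset of $(h_i)$ exactly when the elements $h_i^{-1}g_ih_i$ are all equal. Let $q_M$ be the pullback of $p_M$ to
$$B_M=M\times(M')^{r-1}.$$

Let $\Delta^S$ be the simplex with vertex set $S$. Its barycentric subdivision is a classifying space for the permutational family $\mathcal P_r$ [JK, §3.2]. Thus $\mathrm{TC}_{\mathcal P_r}(G^r)$ is the least $n$ for which $\widetilde M^r$ admits a $G^r$-map to the $n$-skeleton of this subdivision.

### 4.2. Purity and cup products

**Lemma 4.1.** *The covering $q_M$ is pure.*

*Proof.* Suppose $(g_i)\in G\times(G')^{r-1}$ preserves a finite set containing the coset of $(h_i)$. Then for some $n\ge1$ the elements $(h_i^{-1}g_ih_i)^n$ are all equal. Applying $\zeta$ gives $\zeta(g_1)=\zeta(g_2)\in2\mathbb Z^k$. So all the elements $h_i^{-1}g_ih_i$ lie in $G'$. By uniqueness of roots they are equal. ∎

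**Lemma 4.2.** *With coefficients in local systems of $\mathbb F_2$-vector spaces, there is*

1. *a nonzero product of $rD$ zero-divisors for $p_M$;*
2. *a nonzero product of $rD-k$ zero-divisors for $q_M$.*

*Proof.* A subscript $i$ on a class denotes its pullback from the $i$-th factor.

*The case $M=K$.* Define $\alpha\in H^1(K;\mathbb F_2)$ on $\mathbb Z\rtimes\mathbb Z$ by $\alpha(n,z)=n\bmod2$. The element $(1,0)$ is conjugate to its inverse, so $\alpha$ does not lift to $\mathbb Z/4$. Hence $\alpha^2=Sq^1\alpha\ne0$.

Let $I$ be the augmentation ideal of $\mathbb F_2[\pi_1K]$. Cohen and Vandembroucq [CV, §3] prove that the canonical zero-divisor $\mathfrak v\in H^1(K\times K;I)$ satisfies $\mathfrak v^4\ne0$ in $H^4(K\times K;I^{\otimes4})$. Pull $\mathfrak v$ back from the first two factors of $K^r$. Then
$$\mathfrak v^4\prod_{i=3}^r(\alpha_1+\alpha_i)^2=\mathfrak v^4\,\alpha_3^2\cdots\alpha_r^2\ne0,$$
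which proves (1).

The torus $K'$ has the basis $x=\alpha|_{K'}$ and $t$ of $H^1$, where $t(n,2z)=z\bmod2$. Consider the classes $\alpha_1+x_2$, $x_2+x_i$ and $t_2+t_i$, for $i\ge3$. They vanish on every element of $\pi_1B_K$ that fixes a point of $S$, because the coordinates of such an element are conjugate in $G$. So they are zero-divisors for $q_K$. The product
$$(\alpha_1+x_2)^3\prod_{i=3}^r(x_2+x_i)(t_2+t_i)$$
has $2r-1$ factors and contains the monomial $\alpha_1^2x_2\prod_{i\ge3}x_it_i$ with coefficient 1. This proves (2).

*The general case.* The Künneth theorem gives both statements for $K^k$.

The two mod 2 exponent sums on $\pi_1\Theta$ are $\iota$-invariant. For the $\lambda$-th copy of $\Theta$ they therefore extend to classes $\gamma^\lambda,\eta^\lambda\in H^1(M;\mathbb F_2)$. So the Leray–Hirsch theorem applies to the bundles $M^r\to(K^k)^r$ and $B_M\to B_{K^k}$, with any local system of $\mathbb F_2$-vector spaces on the base. Consider the product of $rL$ zero-divisors
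$$\omega=\prod_{\lambda=1}^L\Big((\eta_1^\lambda+\eta_2^\lambda)\prod_{i=2}^r(\gamma_1^\lambda+\gamma_i^\lambda)\Big).$$
Its restriction to the fibre $\Theta^{rL}$ is
$$\prod_\lambda(\eta^\lambda_1\gamma^\lambda_2+\gamma^\lambda_1\eta^\lambda_2)\gamma^\lambda_3\cdots\gamma^\lambda_r\neq0 .$$
Thus $\omega$ belongs to a Leray–Hirsch basis, and multiplication by $\omega$ is injective on the cohomology of the base. Multiplying the products for $K^k$ by $\omega$ proves both statements. ∎

### 4.3. Dividing by the centre

Dividing by the diagonal centre to bound $\mathrm{TC}$ is an idea of Grant [Gr]. In our setting the resulting action has nontrivial finite stabilizers, which we handle by averaging over their orbits.

For $0\le l\le k$, let $\mathbb R^l\subset\mathbb R^k$ be spanned by the first $l$ coordinates. It acts diagonally on $\widetilde M^r=(\widetilde F\times\mathbb R^k)^r$. Put
$$W_l=\widetilde M^r/\mathbb R^l=\widetilde F^r\times(\mathbb R^{rk}/\mathbb R^l),\qquad \Gamma_l=G^r/\mathrm{diag}(2\mathbb Z^l).$$
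The actions of $G^r$ on $W_l$ and on $S$ both factor through $\Gamma_l$.

The space $\widetilde F$ is a product of lines and trees, on each of which $G$ acts simplicially. The group $G^r$ acts on $\mathbb R^{rk}/\mathbb R^l$ through a lattice of translations. So $W_l$ is a cube complex of dimension $rD-l$, and its barycentric subdivision is a $\Gamma_l$-CW complex.

Suppose $(g_i)\in G^r$ fixes a point of $W_l$. Then all $\zeta(g_i)$ equal a single $z\in\mathbb Z^l$. If $z\in2\mathbb Z^l$, then $(g_i)$ agrees in $\Gamma_l$ with an element of $(\pi_1F)^r$. That group acts freely, so the element is trivial. Also, the reflection of a circle and the involution $\iota$ have finite fixed sets. We obtain:

> **(∗)** Every stabilizer $H\le\Gamma_l$ embeds in $(\mathbb Z/2)^l$ via $z\bmod2$. If $z$ acts nontrivially on a circle or $\Theta$ factor of $F$, then $(g_i)$ has a discrete fixed set in each of the $r$ corresponding factors of $\widetilde F^r$.

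**Lemma 4.3.** *Suppose $(t+1)|H|\le c$ for every $t$-cell of $W_l$ with stabilizer $H$. Then $\mathrm{dTC}_r(M)<c$.*

*Proof.* Let $\Delta_c\subset\Delta^S$ be the $(c-1)$-skeleton, that is, the set of measures with at most $c$ atoms. We construct a $\Gamma_l$-map $W_l\to\Delta_c$ by induction over skeleta. To extend over the orbit of a $t$-cell with stabilizer $H$, it suffices that the fixed set $\Delta_c^H$ be $(t-1)$-connected.

An $H$-invariant measure is uniquely a convex combination of uniform measures on $H$-orbits. So $\Delta_c^H$ is a subcomplex of the simplex with vertex set $S/H$. It contains the whole $t$-skeleton, because $t+1$ orbits have at most $c$ points in total. Hence it is $(t-1)$-connected.

The resulting $G^r$-map $\widetilde M^r\to W_l\to\Delta_c$ defines a $c$-valued section of $p_M$. ∎

**Proposition 4.4.** $\mathrm{TC}_r(M)=rD$ *and* $\mathrm{TC}_{\mathcal P_r}(G^r)=rD-k$.

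*Proof.* The first equality follows from Lemma 4.2(1) and $\dim M^r=rD$.

Finite subgroups of $\Gamma_k$ have nonempty convex fixed sets in $\Delta^S$. So there is a $\Gamma_k$-map $W_k\to\Delta^S$, which we may take to be cellular for the barycentric subdivision. Hence $\mathrm{TC}_{\mathcal P_r}(G^r)\le\dim W_k=rD-k$.

Conversely, suppose $\widetilde M^r$ maps equivariantly to the $n$-skeleton of the subdivision. Restrict the action to $\pi_1B_M$. The stabilizer of a simplex preserves a nonempty finite subset of $S$, so it fixes a point of $S$ by Lemma 4.1. Thus, for each $t\le n$, the union of the open $t$-simplices has a continuous $\pi_1B_M$-map to $S$. It follows that $B_M$ is a union of $n+1$ locally closed sets over which $q_M$ has sections. Lemmas 3.1 and 4.2(2) give $n\ge rD-k$. ∎

### 4.4. Completion of the proof

**Part (1).** Take $M=K$ and $l=1$. The cells of $W_1$ have dimension at most $2r-1$. By (∗), a nontrivial stabilizer has order 2, and its fixed set has dimension at most $r-1$. So Lemma 4.3 applies with $c=2r$, and $\mathrm{dTC}_r(K)\le2r-1$.

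Conversely, Lemmas 4.1 and 4.2(2) and Corollary 3.3 give
$$\mathrm{dTC}_r(K)\ge\mathrm{dsecat}\,q_K\ge2r-1.$$

**Part (2).** Put $k=a+b$ and $m=2k$. Choose the list $\chi_1,\dots,\chi_L$ as follows.

- If $b\ge1$, take $m$ copies of each nonzero homomorphism $\mathbb Z^k\to\mathbb Z/2$ that depends only on the first $b$ coordinates. Then $L=m(2^b-1)$.
- If $b=0$, take $m$ copies of the zero homomorphism. Then $L=m$.

In both cases $M=Y\times K^a$, where $Y=M(b;\chi_1,\dots,\chi_L)$. By Proposition 4.4, it suffices to prove that $\mathrm{dTC}_r(M)=rD-b$.

*Upper bound.* This is clear for $b=0$, so let $b\ge1$. Put $A=2rk-b+1$, and note that $A\le rm$. Consider a $t$-cell of $W_b$ with stabilizer $H\le(\mathbb Z/2)^b$. Exactly $2^b/|H|-1$ nonzero characters of $(\mathbb Z/2)^b$ vanish on $H$. By (∗),
$$t+1\le A+rm\big(2^b/|H|-1\big).$$
Therefore
$$(t+1)|H|\le A|H|+rm(2^b-|H|)\le A+rm(2^b-1)=rD-b+1 .$$
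Lemma 4.3 gives $\mathrm{dTC}_r(M)\le rD-b$.

*Lower bound.* The covering $p=q_Y\times p_{K^a}$ is a pullback of $p_M$. It factors through the pure covering $q=q_Y\times\mathrm{id}$. By Lemma 4.2 and the Künneth theorem, there is a nonzero product of
$$(r\dim Y-b)+2ra=rD-b$$
zero-divisors for $p$. The first $r\dim Y-b$ of these are zero-divisors for $q$. They make up at least half of the factors, since $r\dim Y-b\ge rL\ge2ra$. Corollary 3.3 gives $\mathrm{dTC}_r(M)\ge rD-b$. ∎

For example, the case $(a,b)=(1,0)$ shows that the product of $\pi_1K$ with two free groups of rank two is a counterexample to the conjecture of [JK].

## 5. Proof of Theorem B

We prove a more precise statement.

**Theorem 5.1.** *Let $c,k\ge2$ and $h=\lfloor c/2\rfloor$. Let $X$ be a finite connected complex of dimension $d$ whose universal cover is $(k-1)$-connected. Suppose that $\pi_1X$ has no nontrivial element of order at most $c$, and that*
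$$d<kc-(k-1)(h-1).$$
*If $\mathrm{dcat}\,X<c$, then $\mathrm{cat}\,X<c$.*

For $k=2$ the inequality says $d\le\lceil3c/2\rceil$. Taking $c=\mathrm{cat}\,X$ gives Theorem B(1). The case $\mathrm{cat}\,X\le1$ is immediate, since $\mathrm{dcat}\,X=0$ only for contractible $X$.

The last step of the proof combines two covers in the manner of Dranishnikov [Dr1] and Oprea–Strom [OS].

*Proof.* We may assume that $X$ is a polyhedron based at a vertex. The path fibration factors as $PX\xrightarrow{f}\widetilde X\xrightarrow{q}X$. The monodromy action on the fibre of $q$ is free, so the hypothesis on $\pi_1X$ makes $q$ a $c$-pure covering. Let $\mu$ be a $c$-valued section of $PX\to X$, and define $s$ and $\bar s$ as in Lemma 3.2.

**Step 1.** *After subdivision, there are subcomplexes $X=D_0\supset D_1\supset\dots\supset D_c=\varnothing$ such that:*

- *$\dim D_j\le d-j$;*
- *$\bar s\ge j+1$ on $D_j$;*
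- *$q$ has a section over $D_j\setminus D_{j+1}$.*

The set $T=\bigcup_xf(\operatorname{supp}\mu_x)$ is open in $\widetilde X$ and maps onto $X$. Triangulate $X$ so finely that, over the closed star of each vertex $v$, there is a section $\sigma_v$ of $q$ with image in $T$.

For a simplex $\rho$, let $\nu(\rho)$ be the number of distinct sections among the $\sigma_v|_\rho$, where $v$ ranges over the vertices of $\rho$. Distinct sections over a simplex differ at every point. So $\nu$ is monotone under inclusion, $\nu(\rho)\le\dim\rho+1$, and $\bar s\ge\nu(\rho)$ on $\rho$.

Let $D_j$ be the full subcomplex of the barycentric subdivision spanned by the barycentres of the simplices with $\nu\ge j+1$. The first two properties follow, and $D_c=\varnothing$.

Let $x\in D_j\setminus D_{j+1}$ lie in the open simplex corresponding to a chain $\rho_0\subset\dots\subset\rho_m$. Then $\nu(\rho_0)=j+1$, so
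$$F_x=\{\sigma_v(x):v\text{ a vertex of }\rho_0\}$$
has $j+1$ elements. The chain of a nearby point $x'\in D_j\setminus D_{j+1}$ contains the chain of $x$. Hence $F_{x'}\subset\{\sigma_v(x'):v\text{ a vertex of }\rho_0\}$, and equality holds by counting. Thus $x\mapsto\mathrm{ch}(F_x)$ is a continuous section of $q$.

**Step 2.** Let $E\to X$ be the fibration whose fibre over $x$ consists of the paths from $x$ to the skeleton $X^{(k-1)}$. It contains $PX$, and its fibre is $(k-2)$-connected. Let $J_1\subset J_2\subset\cdots$ be its iterated fibrewise joins. The fibre of $J_m$ is $(km-2)$-connected.

*There is a section $\tau$ of $J_c$ with $\tau(D_j)\subset J_{c-j}$ for all $j<c$.*

We first construct $\tau$ on $D_h$, where $\bar s\ge h+1>c/2$. The sets
$$A_i=D_h\cap\{s=c-i\},\qquad 0\le i<c-h,$$
cover $D_h$. The set $A_i$ is disjoint from $D_{c-i}$, because $s\ge\bar s>c-i$ there. By Lemma 3.2(2), $A_i$ has an open neighbourhood $U_i\subset X\setminus D_{c-i}$ over which $PX$, and hence $E$, has a section.

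A partition of unity combines these sections into a section $\tau$ of $J_{c-h}$ over $D_h$. For $j\ge h$, the set $D_j$ meets $U_i$ only if $i<c-j$. So $\tau(D_j)\subset J_{c-j}$ for these $j$.

Now, for $j=h-1,\dots,0$ in turn, extend $\tau$ from $D_{j+1}$ to a section of $J_{c-j}$ over $D_j$. There is no obstruction, because the hypothesis on $d$ gives
$$\dim D_j\le d-j\le k(c-j)-1\qquad(j\le h-1).$$

**Step 3.** Let $\varphi_0,\dots,\varphi_{c-1}$ be the join coordinates of $\tau$. The open sets $V_i=\{\varphi_i>1/(2c)\}$ cover $X$, and each deforms in $X$ into $X^{(k-1)}$. By Step 2, $\overline{V_i}\cap D_j=\varnothing$ whenever $i+j\ge c$.

By Step 1 and Lemma 3.1, there are open sets $O_j\supset D_j\setminus D_{j+1}$ over which $q$ has sections. They cover $X$. After shrinking them, we have $V_i\cap O_j=\varnothing$ whenever $i+j\ge c$.

The inclusion of $V_i\cap O_j$ in $X$ lifts to $\widetilde X$, and the lift deforms into $\widetilde X^{(k-1)}$. Since $\widetilde X$ is $(k-1)$-connected, the lift is null-homotopic. So $PX\to X$ has a section over $V_i\cap O_j$.

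Put
$$\alpha(x)=\max\{i:x\in V_i\},\qquad \beta(x)=\max\{j:x\in O_j\}.$$
These functions are lower semicontinuous, and $0\le\alpha+\beta\le c-1$. Each level set of $\alpha+\beta$ is locally closed, and both $\alpha$ and $\beta$ are locally constant on it. The level set is therefore a disjoint union of relatively open pieces, each contained in some $V_i\cap O_j$. Hence $PX\to X$ has a section over each of the $c$ level sets. Lemma 3.1 gives $\mathrm{cat}\,X<c$. ∎

### Sharpness and simply connected examples

For $k\ge2$ and $n\ge1$, let $Q_{k,n}=\mathbb{RP}^{kn}/\mathbb{RP}^{k-1}$.

**Proposition 5.2.** *The complex $Q_{k,n}$ is $(k-1)$-connected, with $\mathrm{cat}\,Q_{k,n}=n$ and $\mathrm{dcat}\,Q_{k,n}=1$.*

*Proof.* The cell structure gives the connectivity. Connectivity and dimension give $\mathrm{cat}\le n$. The generator of $H^k(Q_{k,n};\mathbb F_2)$ has nonzero $n$-th power, as one sees by pulling back to $\mathbb{RP}^{kn}$. Hence $\mathrm{cat}=n$.

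We use the two-valued section of [DJ, KW1]. For a unit vector $v\neq-e_0$, let $\gamma_v$ be the image in $\mathbb{RP}^{kn}$ of the shortest geodesic from $v$ to $e_0$. With $v_0=\langle v,e_0\rangle$, the formula
$$[v]\mapsto\frac{1+v_0}2\,\delta_{\gamma_v}+\frac{1-v_0}2\,\delta_{\gamma_{-v}}$$
defines a 2-valued section of the path fibration of $\mathbb{RP}^{kn}$. Terms of weight zero are omitted.

If $[v]\in\mathbb{RP}^{k-1}$, the paths stay in $\mathbb{RP}^{k-1}$, so they become constant in $Q_{k,n}$. The section therefore descends to $Q_{k,n}$. Since $Q_{k,n}$ is not contractible, its distributional category is 1. ∎

*Proof of Theorem B(2).* Let $h=\lfloor c/2\rfloor$ and
$$X=Q_{k,\,c-h+1}\times T^{h-1}.$$
The mod 2 cup-length and the product inequality give $\mathrm{cat}\,X=c$. The product of a 2-valued section and an $h$-valued section is $2h$-valued, so $\mathrm{dcat}\,X\le2h-1<c$. Finally,
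$$\dim X=kc-(k-1)(h-1).$$
So the dimension bound in Theorem 5.1 is sharp for all $c$ and $k$. The case $k=2$ is Theorem B(2). ∎

*Proof of Theorem B(3).* The complex is $Q=Q_{k+1,n}$. Let $N$ be a smooth regular neighbourhood of a polyhedral model of $Q$ in a Euclidean space of large dimension. Let $M=\partial(N\times[0,1])$ be its double.

By general position, $M$ is $k$-connected. It retracts onto $N$, so $\mathrm{cat}\,M\ge n$. It is the union of two open sets homotopy equivalent to $Q$. Choose the base point in their intersection. A partition of unity combines their 2-valued sections into a 4-valued section over $M$, so $\mathrm{dcat}\,M\le3$. ∎

## 6. Proof of Theorem C

Let $e_N\colon\mathbb R^N\to T^N$ be the universal covering.

**Theorem 6.1.** *Let $p\colon E\to B$ be as in §3, and let $N>\dim B$. Then*
$$\mathrm{dsecat}(p\times e_N)=\mathrm{secat}(p\times e_N).$$

This implies Theorem C. The path fibration of $T^N$ is fibre homotopy equivalent to $e_N$, which gives the statement for category. In difference coordinates, the evaluation fibration of $T^N$ is fibre homotopy equivalent to $\mathrm{id}_{T^N}\times e_{(r-1)N}$. The identity factor changes neither invariant, and $N>2d$ implies $(r-1)N>rd=\dim X^r$.

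The proof uses a fibrewise $\Omega^N\Sigma^N$ construction of the kind introduced for category by Scheerer, Stanley and Tanré [SST].

*Proof.* Put $Y=B\times T^N$, $n=\mathrm{dsecat}(p\times e_N)$ and $c=n+1$. Then $c\le\dim Y+1\le2N$. Let $J\to Y$ be the $c$-fold fibrewise join of $p\times e_N$. We must find a section of $J$.

Let $\mu$ be a $c$-valued section of $p\times e_N$. By Proposition 2.1, we may assume that it is continuous for the quotient topology. The fibration $p\times e_N$ factors through the pure covering $\mathrm{id}_B\times e_N$. Define $s$ and $\bar s$ with respect to this covering.

**Step 1: a lift to $J$ near a zero set.** Let $g\colon Y\to\mathbb R^N$ be the $\mu$-average of the $\mathbb R^N$-coordinate. Averaging is continuous for the quotient topology, so $g$ is continuous and hence bounded. For $(b,v)\in B\times\mathbb R^N$, the vector $v-g(b,e_N(v))$ is a convex combination of $\bar s(b,e_N(v))$ lattice points.

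Choose $\xi\in\mathbb R^N$ outside the countably many convex hulls of sets of at most $N$ lattice points, and put
$$\psi(b,v)=v-g(b,e_N(v))-\xi .$$
Since $\psi(b,v)-v$ is bounded, $Z=\psi^{-1}(0)$ is compact, and it is nonempty by Brouwer's fixed point theorem. By the choice of $\xi$, it lies in the open set
$$U=\{(b,v):\bar s(b,e_N(v))\ge N+1\}.$$
In particular, $n\ge N$.

On $U$ we have $\bar s>c/2$ and $N+1\le s\le c$. By Lemma 3.2(2), $U$ is covered by $c-N$ open sets on each of which the projection to $B$ lifts to $E$. So the pullback $p_U$ of $p$ to $U$ has $\mathrm{secat}\,p_U\le n-N$. The product inequality gives $\mathrm{secat}(p_U\times e_N)\le n$. Hence the map
$$U\times T^N\to Y,\qquad((b,v),t)\mapsto(b,t),$$
has a lift $\sigma\colon U\times T^N\to J$.

**Step 2: a section after suspension.** Let $D\subset\mathbb R^N$ be a closed ball about the origin, of radius greater than $\sup|\psi(b,v)-v|$. Then $Z\subset B\times\operatorname{int}D$. Choose a continuous $\varphi\colon B\times D\to[0,1]$ that equals 1 near $Z$ and has support in $U\cap(B\times\operatorname{int}D)$.

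Let $S^{N-1}*J$ be the fibrewise join of $J$ with the trivial sphere bundle over $Y$. In join coordinates, the formula
$$((b,t),v)\mapsto\big(1-\varphi(b,v)\big)\frac{\psi(b,v)}{|\psi(b,v)|}+\varphi(b,v)\,\sigma((b,v),t)$$
defines a map $Y\times D\to S^{N-1}*J$ over $Y$.

On $Y\times\partial D$ this map equals $\psi/|\psi|$. The straight-line homotopy from $\psi(b,v)$ to $v$ has no zeros there. Inserting its normalization in a collar, we may assume that the map equals $v/|v|$ on $Y\times\partial D$.

For a space $P$, let $\Phi(P)$ be the space of maps $D\to S^{N-1}*P$ with this boundary value. Applying $\Phi$ fibrewise gives $\Phi(J)\to Y$. This is a fibration, since a lifting function for $J$ induces one for $\Phi(J)$. We have constructed a section of it.

**Step 3: desuspension.** There is a natural map $P\to\Phi(P)$, sending $x$ to the standard parametrization of the cone $S^{N-1}*\{x\}$. Collapsing the cone on a base point identifies it, up to homotopy, with the suspension map $P\to\Omega^N\Sigma^NP$.

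The fibre of $J$ is a join of $n+1$ nonempty spaces, so it is $(n-1)$-connected. By the Freudenthal suspension theorem, $J\to\Phi(J)$ is $(2n-1)$-connected. Since
$$\dim Y\le2N-1\le2n-1,$$
the section of $\Phi(J)$ lifts up to homotopy to $J$. Thus the fibration $J\to Y$ has a homotopy section, and hence a section. So $\mathrm{secat}(p\times e_N)\le n$. The reverse inequality always holds. ∎
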